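\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\emph{#1}}

\title{V-Representability Beyond Singular Times by Orthogonal Projection: A Short Proof for the Hubbard Dimer}
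\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canc\`es and Duez proved that every time-dependent density of the two-particle spin-singlet Hubbard dimer is, globally in time, the density of a non-interacting system, in both the variational and the geometric versions of time-dependent density functional theory. We give a short, self-contained proof of their theorem. The Kohn--Sham trajectory and its potential are read off from one orthogonal projection of the interacting wavefunction, by formulas that remain valid at singular times. The geometric statement then follows from a feedback law. The argument also gives the optimal pointwise bound on the Kohn--Sham potential.
\end{abstract}

\tableofcontents

\section{Introduction}

Kohn--Sham theory~\cite{HK64,KS65} computes the density of interacting electrons from a system of independent particles moving in an effective potential. Its dynamical version, time-dependent density functional theory (TDDFT)~\cite{RG84,vL99}, presupposes that such a potential exists during the whole evolution. Deciding whether it does is the non-interacting $V$-representability problem, reviewed in~\cite{RPvL15}. The question arises for the usual real potential $v$, which comes from a \emph{variational principle} (VP), and for the imaginary potential $iw$ of the more recent \emph{geometric principle} (GP)~\cite{geoPRL,geoPRA,geoCont}.

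The general existence theorems are local in time; see~\cite{FT12,geoPRA,MDP26} for lattices and~\cite{LLO26} for the torus. They obtain the potential by inverting a linear map that depends on the state, and they stop at the \emph{singular times} where this map loses invertibility. On a lattice, some smooth densities are indeed generated by no real potential~\cite{Baer08,LU08}.

For the Hubbard dimer, Canc\`es and Duez~\cite[Theorem~2.3]{CD26} showed that singular times never prevent the representation of an \emph{interacting} density. Theirs is the only proof we know of. It first characterizes all VP- and all GP-representable densities, which requires reconstructing absolutely continuous trajectories across singular sets that may be of Cantor type. It then checks the criteria for an interacting density $\rho=(\rho_1,\rho_2)$ by means of a lower bound, computed in coordinates, on the discriminant
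\[
	\cD=4\tau^2\rho_1\rho_2-\dot\rho_1^2 ,
\]
where $\tau$ is the hopping parameter. The difficulty is that $\sqrt{\cD}$, which may vanish, is the denominator of $v$ and also, up to a factor, a coordinate of the Kohn--Sham trajectory.

In this work, we observe that $\sqrt{\cD}=2\tau\|\chi\|$, where $\chi$ is an explicit orthogonal projection of the interacting wavefunction, and that the numerator of $v$ is a scalar product with the same vector $\chi$. The trajectory is therefore normalized by Pythagoras' theorem, it is absolutely continuous because a norm is Lipschitz, and its potential is integrable by the Cauchy--Schwarz inequality. Nothing needs to be known about the set where $\cD$ vanishes. For GP, we note that the remaining singular times are simple zeros of a $C^1$ function, so that it suffices to solve a polynomial differential equation on finitely many intervals.

Several ingredients come from earlier work. The orthogonality we use is the one behind the known inequality $\sum_k\langle A_k\rangle^2\le1$ for anticommuting Hermitian involutions~\cite{TG05,WW08,KPRLK11}. Away from singular times, our $v$ necessarily agrees with the two-site inversion formula of~\cite{FT12,CD26}. Substituting the inversion formula into the dynamics as a feedback is the method of~\cite{FT12,geoPRA}. Deducing GP- from VP-representability, and joining trajectories at the poles of the Bloch sphere through a bound on their speed, are ideas of~\cite{CD26}. No result of these papers is assumed below. The classification and non-integrability theorems of~\cite{CD26} are separate results, which we neither use nor reprove.

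Section~\ref{sec:problem} sets up the models and states the theorem. Sections~\ref{sec:VP} and~\ref{sec:GP} present the two constructions, each summarized in a proposition. Section~\ref{sec:int} deduces the theorem and compares the argument with the original one. The two propositions are proved in Section~\ref{sec:proofs}.

\section{Statement of the problem}\label{sec:problem}

We work in the setting of~\cite{CD26}. Fix $T>0$, $\tau>0$ and $U_1,U_2\in\R$; the assumption $U_1,U_2>0$ made there is not needed. We write $W^{1,1}$, $L^1$ and $L^0$ for the absolutely continuous, integrable and measurable functions on $[0,T]$. Potentials are real-valued, and differential equations hold almost everywhere.

The only existence result we use is the following standard form of Carath\'eodory's theorem~\cite[\S10]{Wal98}. Let $J$ be an interval and let $G(t,\cdot)$ be a polynomial vector field on $\R^d$, of fixed degree, with coefficients in $L^1_{\rm loc}(J)$ and such that $G(t,Y)\cdot Y=0$. Then $\dot Y=G(t,Y)$ has a unique locally absolutely continuous solution with a prescribed value at a given point of $J$. Its norm is constant, so it exists on all of $J$.

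\subsection{Formulation of the interacting model}

A two-electron singlet state of the dimer is a unit vector $\Psi=(z_1,z_2,z_3)^T\in\CC^3$. Here $z_1$ and $z_2$ are the amplitudes for double occupation of sites $1$ and $2$, and $z_3$ is the amplitude for one electron per site. The density and the current are
\[
	\rho_i^\Psi:=2|z_i|^2+|z_3|^2\quad(i=1,2),\qquad
	j_1^\Psi=-j_2^\Psi:=2\sqrt2\,\tau\,\Im\big(z_3(\overline{z_1}-\overline{z_2})\big).
\]
Given a unit vector $\Psi_0^{\rm int}$ and an external potential $u\in L^1$, let $\Psi^u\in W^{1,1}$ solve
\begin{equation}\label{eq:int}
	i\dot\Psi^u=
	\begin{pmatrix}
		U_1+2u&0&-\sqrt2\,\tau\\
		0&U_2-2u&-\sqrt2\,\tau\\
		-\sqrt2\,\tau&-\sqrt2\,\tau&0
	\end{pmatrix}\Psi^u,
	\qquad \Psi^u(0)=\Psi_0^{\rm int}.
\end{equation}
Its density is denoted by $\rho^u$.

\subsection{Bloch representation of non-interacting dynamics}

In a non-interacting state, both electrons occupy one orbital in $\CC^2$. Such a state is described by the Bloch vector $X=(x_1,x_2,x_3)^T\in\bS^2$ of the orbital, and
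\[
	\rho^X=(1+x_3,\,1-x_3)^T,\qquad j^X=(2\tau x_2,\,-2\tau x_2)^T .
\]
Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$. A \emph{VP-trajectory} is a function $X\in W^{1,1}(0,T;\bS^2)$ such that $\dot X=(-2\tau e_1+2v\,e_3)\times X$ for some $v\in L^1$, that is,
\begin{equation}\label{eq:VP}
	\dot x_1=-2vx_2,\qquad \dot x_2=2vx_1+2\tau x_3,\qquad \dot x_3=-2\tau x_2 .
\end{equation}
In the corrected geometric principle (GPc), a potential $v_c\in L^1$ is prescribed; GP is the case $v_c=0$. A \emph{GPc-trajectory} is a function $Y=(y_1,y_2,y_3)^T\in W^{1,1}(0,T;\bS^2)$ such that, for some $w_c\in L^0$,
\begin{equation}\label{eq:GP}
	\dot Y=\big(-2\tau e_1+2v_c\,e_3+2w_c\,(e_3\times Y)\big)\times Y .
\end{equation}

\subsection{Main result}

The sets of densities to be compared are
\begin{align*}
	\cR_{\rm int}(\Psi_0^{\rm int})&:=\{\rho^u \mid u\in L^1\},\\
	\cR_{\rm VP}(X_0)&:=\{\rho^X\mid X\text{ is a VP-trajectory},\ X(0)=X_0\},\\
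	\cR_{\rm GPc}(X_0,v_c)&:=\{\rho^Y\mid Y\text{ is a GPc-trajectory},\ Y(0)=X_0\}.
\end{align*}

\begin{theorem}[{Canc\`es--Duez~\cite[Theorem~2.3]{CD26}}]\label{thm:main}
	For every unit vector $\Psi_0^{\rm int}\in\CC^3$, every $X_0\in\bS^2$ and every $v_c\in L^1$, the following hold.
	\begin{enumerate}
		\item $\cR_{\rm int}(\Psi_0^{\rm int})\subset\cR_{\rm VP}(X_0)$ if and only if $\rho^{X_0}=\rho^{\Psi_0^{\rm int}}$ and $j^{X_0}=j^{\Psi_0^{\rm int}}$.
		\item $\cR_{\rm int}(\Psi_0^{\rm int})\subset\cR_{\rm GPc}(X_0,v_c)$ if and only if $\rho^{X_0}=\rho^{\Psi_0^{\rm int}}$.
		\item Some $X_0'\in\bS^2$ satisfies $\rho^{X_0'}=\rho^{\Psi_0^{\rm int}}$ and $j^{X_0'}=j^{\Psi_0^{\rm int}}$.
	\end{enumerate}
\end{theorem}

We derive this in Section~\ref{sec:int} from Propositions~\ref{prop:VP} and~\ref{prop:GP}.

\section{The VP-representability problem}\label{sec:VP}

Fix $u\in L^1$, and write $\Psi^u=(z_1,z_2,z_3)^T$ as a function of the positions of the two electrons:
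\[
	\psi=(\psi_{11},\psi_{12},\psi_{21},\psi_{22})^T:=\Big(z_1,\frac{z_3}{\sqrt2},\frac{z_3}{\sqrt2},z_2\Big)^T\in\CC^2\otimes\CC^2,
	\qquad \|\psi\|=1 .
\]
We need the Pauli matrices, and the field $b$ that one electron feels according to the position of the other:
\[
	\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
	\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
	\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
	b:=\begin{pmatrix}u+\frac{U_1}2&0\\0&u-\frac{U_2}2\end{pmatrix}.
\]
Since $\diag(U_1+2u,0,0,U_2-2u)=\sigma_3\otimes b+I\otimes\sigma_3b$, equation~\eqref{eq:int} becomes
\begin{equation}\label{eq:h}
	i\dot\psi=h\psi,\qquad h=-\tau\,\sigma_1\otimes I+\sigma_3\otimes b+I\otimes c,
\end{equation}
with $c:=\sigma_3b-\tau\sigma_1$. The density, the current and the force are measured by the three \emph{pairwise anticommuting} Hermitian matrices
\[
	S_3:=\sigma_3\otimes I,\qquad S_2:=\sigma_2\otimes I,\qquad F:=\sigma_1\otimes b .
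\]
We regard $\CC^2\otimes\CC^2$ as a real Euclidean space, with scalar product $(\cdot,\cdot):=\Re\langle\cdot,\cdot\rangle$, and set
\begin{equation}\label{eq:x23}
	\begin{aligned}
		x_3&:=(S_3\psi,\psi)=|z_1|^2-|z_2|^2=\rho^u_1-1,\\
		x_2&:=(S_2\psi,\psi)=\sqrt2\,\Im(\overline{z_1}z_3+\overline{z_3}z_2)=j_1^{\Psi^u}/(2\tau).
	\end{aligned}
\end{equation}
Two coordinates of the desired Bloch vector are thus the components of $\psi$ along $S_2\psi$ and $S_3\psi$. For the missing one, we take the length of what remains of $\psi$, namely of
\begin{equation}\label{eq:chi}
	\chi:=\psi-x_2\,S_2\psi-x_3\,S_3\psi .
\end{equation}

\begin{proposition}[Kohn--Sham trajectory by projection]\label{prop:VP}
	For a fixed sign $\eta\in\{-1,1\}$, let
	\[
		x_1:=\eta\,\|\chi\|,\qquad
		v:=\begin{cases}(F\psi,\chi)/x_1&\text{if }\chi\ne0,\\ 0&\text{if }\chi=0.\end{cases}
	\]
	Then $X_\eta:=(x_1,x_2,x_3)^T$ is a VP-trajectory with potential $v$. It has the same density and current as $\Psi^u$ at all times, and
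	\begin{equation}\label{eq:bound}
		|v|\le\max\Big(\Big|u+\frac{U_1}2\Big|,\Big|u-\frac{U_2}2\Big|\Big).
	\end{equation}
\end{proposition}

See Section~\ref{ssec:VP} for the proof.

\section{The GP and GPc-representability problems}\label{sec:GP}

Now let $X$ be any VP-trajectory, and let
\[
	r:=\sqrt{1-x_3^2}=\sqrt{\rho_1^X\rho_2^X}
\]
be its distance to the polar axis. We look for a GPc-trajectory $Y$ with $y_3=x_3$. On the sphere, the third component of~\eqref{eq:GP} is
\begin{equation}\label{eq:y3}
	\dot y_3=-2\tau y_2-2w_c(1-y_3^2).
\end{equation}
Comparison with $\dot x_3=-2\tau x_2$ dictates, wherever $r>0$, the feedback law
\begin{equation}\label{eq:feedback}
	w_c=\frac{\tau\,(x_2-y_2)}{r^2}.
\end{equation}

\begin{proposition}[Tracking a VP density]\label{prop:GP}
	Let $X$ be a VP-trajectory, $v_c\in L^1$, and $Y_0\in\bS^2$ with $\rho^{Y_0}=\rho^{X(0)}$. Then there is a GPc-trajectory $Y$ with $Y(0)=Y_0$ and $\rho^Y=\rho^X$ on $[0,T]$, whose potential satisfies $r|w_c|\le2\tau$.
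\end{proposition}

See Section~\ref{ssec:GP} for the proof.

\section{Representability of interacting densities}\label{sec:int}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	For $u\in L^1$, let $X_{\pm1}$ be the trajectories of Proposition~\ref{prop:VP}.

	\proofstep{Proof of (i).} Suppose that $X_0$ has the density and current of $\Psi_0^{\rm int}$. Its last two coordinates are then $x_2(0)$ and $x_3(0)$. Being a unit vector, it equals $X_\eta(0)$ for some sign $\eta$, and so $\rho^u\in\cR_{\rm VP}(X_0)$. Conversely, a VP-trajectory with density $\rho^u$ has the same third coordinate as $X_1$. By the last equation of~\eqref{eq:VP} and continuity, it also has the same second coordinate. At $t=0$, these are the two stated conditions.

	\proofstep{Proof of (ii).} Necessity is seen at $t=0$. For sufficiency, apply Proposition~\ref{prop:GP} with $X=X_1$ and $Y_0=X_0$.

	\proofstep{Proof of (iii).} Take $X_0'=X_1(0)$.
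\end{proof}

Table~\ref{tab:comparison} shows what replaces each step of the original proof.

\begin{table}[ht]
	\centering
	\small
	\renewcommand{\arraystretch}{1.35}
	\begin{tabular}{>{\raggedright\arraybackslash}p{3.2cm}|>{\raggedright\arraybackslash}p{6.1cm}|>{\raggedright\arraybackslash}p{4.2cm}}
		Step & In~\cite{CD26} & Here\\ \hline
		$\cD\ge0$ and $v\in L^1$ & van Leeuwen equation and a quartic inequality (Proposition~2.2, Lemma~6.1) & Pythagoras and Cauchy--Schwarz\\
		Crossing $\{\cD=0\}$ & square-root lemma and characterization of VP densities (Lemma~9.2, Theorem~3.1) & $x_1=\eta\|\chi\|$ with $\chi\in W^{1,1}$\\
		GPc away from poles & equation for the longitude, then reconstruction of $Y$ (Theorem~4.1) & feedback~\eqref{eq:feedback} in Cartesian coordinates\\
		Crossing the poles & gluing across a closed null set (Lemma~9.1, Theorem~4.1, Corollary~5.1) & finitely many simple zeros
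	\end{tabular}
	\caption{The two proofs of Theorem~\ref{thm:main}. Numbers in the middle column refer to~\cite{CD26}.}
	\label{tab:comparison}
\end{table}

The next two remarks are by-products and play no role in the proof.

\begin{remark}[Optimality of the bound]
	Estimate~\eqref{eq:bound} improves the bound $\sqrt2\,|u|+\frac12(U_1^2+U_2^2)^{1/2}$ of~\cite[Theorem~6.2]{CD26}, and it is the best one depending only on $u(t)$, $U_1$ and $U_2$. To see this, let $u$ be constant and $\psi(0)=\varphi\otimes\varphi$, where $\varphi=(\cos\theta,\sin\theta)^T$ and $0<\theta<\pi/2$. Then $x_2(0)=0$, $x_3(0)=\cos2\theta$ and $\chi(0)=\sin2\theta\,(\sigma_1\varphi)\otimes\varphi\ne0$. For $\eta=1$, the potential is thus continuous near $t=0$, where it is determined by~\eqref{eq:VP}, and $v(0)=\langle\varphi,b\varphi\rangle$. This value tends to $u+U_1/2$ as $\theta\to0$ and to $u-U_2/2$ as $\theta\to\pi/2$.
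\end{remark}

\begin{remark}[More particles]
	The proof of Proposition~\ref{prop:VP} applies unchanged to any Hamiltonian of the form~\eqref{eq:h} on $\CC^2\otimes\CC^m$, with $b$ and $c$ Hermitian and integrable in time, and gives $|v|\le\|b\|$. The Bose--Hubbard dimer with $N$ particles has this form. The first factor is the position of one particle, and $b=u+\frac12(U_1n_1-U_2n_2)$, where $n_i$ counts the other particles on site $i$. Its density $\frac N2(1+x_3,1-x_3)^T$ is therefore, at all times, that of $N$ independent bosons sharing one orbital, in a potential with $|v|\le|u|+\frac{N-1}2\max(|U_1|,|U_2|)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:VP}}\label{ssec:VP}

\proofstep{Orthogonality.} Anticommuting Hermitian matrices $A$, $A'$ satisfy
\[
	(A\psi,A'\psi)=\tfrac12\langle\psi,(AA'+A'A)\psi\rangle=0 .
\]
As $S_2$ and $S_3$ are unitary, the vectors $S_2\psi$ and $S_3\psi$ are thus orthonormal, and $F\psi$ is orthogonal to both. By~\eqref{eq:x23} and~\eqref{eq:chi}, $\chi$ is the component of $\psi$ orthogonal to $S_2\psi$ and $S_3\psi$. Hence
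\begin{equation}\label{eq:key}
	x_1^2+x_2^2+x_3^2=\|\psi\|^2=1,\qquad (F\psi,\psi)=(F\psi,\chi)=vx_1 ,
\end{equation}
where the last equality also holds when $\chi=0$. So $X_\eta$ takes values in $\bS^2$, and it has the right density and current by~\eqref{eq:x23}.

\proofstep{Regularity.} The functions $x_2$, $x_3$ and $\chi$ are polynomials in $\psi$ and $\overline\psi$, so they belong to $W^{1,1}$. So does $x_1=\eta\|\chi\|$, since the norm is Lipschitz. The function $v$ is measurable, and $|v|\le\|F\psi\|\le\|b\|$ by the Cauchy--Schwarz inequality. This is~\eqref{eq:bound}, and it gives $v\in L^1$.

\proofstep{Equations of motion.} The term $I\otimes c$ of $h$ commutes with $S_2$ and $S_3$. The commutation relations of the Pauli matrices therefore give
\[
	i[h,S_3]=-2\tau S_2,\qquad i[h,S_2]=2F+2\tau S_3 .
\]
Since $\dot x_k=\langle\psi,i[h,S_k]\psi\rangle$ for $k=2,3$, the second identity in~\eqref{eq:key} yields
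\[
	\dot x_3=-2\tau x_2,\qquad \dot x_2=2vx_1+2\tau x_3 .
\]
Differentiating the first identity in~\eqref{eq:key}, we get $x_1\dot x_1=-2vx_1x_2$. Thus $\dot x_1=-2vx_2$ at almost every time with $x_1\ne0$. At a time of $(0,T)$ with $x_1=0$, the function $x_1=\eta\|\chi\|$ has an extremum and $v=0$. There $\dot x_1=0=-2vx_2$ whenever the derivative exists. This proves~\eqref{eq:VP}. \qed

\subsection{Proof of Proposition~\ref{prop:GP}}\label{ssec:GP}

\proofstep{The set $\cT:=\{t\in[0,T]\mid r(t)=0\}$ is finite.} Let $v$ be the potential of $X$. By~\eqref{eq:VP}, the function
\[
	g(t):=e^{-2i\int_0^tv}\,\big(x_1(t)+ix_2(t)\big)
	\qquad\text{satisfies}\qquad
	\dot g(t)=2i\tau\,e^{-2i\int_0^tv}\,x_3(t).
\]
So $g$ is $C^1$, its zero set is $\cT$, and $|\dot g|=2\tau$ on $\cT$. The compact set $\cT$ therefore consists of isolated points.

\proofstep{Between the poles.} Let $J$ be a connected component of $[0,T]\setminus\cT$. Choose $s\in J$ and a value $Y(s)\in\bS^2$ with $y_3(s)=x_3(s)$, taking $s=0$ and $Y(0)=Y_0$ if $0\in J$. With the feedback~\eqref{eq:feedback}, the right-hand side of~\eqref{eq:GP} is polynomial in $Y$, is orthogonal to $Y$, and has coefficients in $L^1_{\rm loc}(J)$. The solution thus exists on all of $J$ and stays in $\bS^2$. By~\eqref{eq:y3} and~\eqref{eq:feedback},
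\[
	\dot y_3-\dot x_3=2w_c(1-x_3^2)-2w_c(1-y_3^2)=2w_c\,(y_3+x_3)\,(y_3-x_3).
\]
This is a homogeneous linear equation for $y_3-x_3$, with a coefficient that is continuous on $J$. Hence $y_3=x_3$ on $J$. It follows that $|e_3\times Y|=r$ and $|x_2|,|y_2|\le r$, so that
\begin{equation}\label{eq:speed}
	r|w_c|\le2\tau,\qquad |\dot Y|\le2\tau+2|v_c|+2r|w_c|\le6\tau+2|v_c| .
\end{equation}

\proofstep{At the poles.} On $\cT$, put $Y:=X$ and $w_c:=0$. If $0\in\cT$, then $Y_0$ and $X(0)$ are the same pole, so $Y(0)=Y_0$ in this case too. Now $y_3=x_3$ and $|Y-X|\le2r$ on $[0,T]$, which shows that $Y$ is continuous at the points of $\cT$. Outside this finite set, $Y$ is locally absolutely continuous and solves~\eqref{eq:GP}, and $\dot Y$ is integrable on $[0,T]$ by~\eqref{eq:speed}. Therefore $Y\in W^{1,1}(0,T;\bS^2)$. Finally, $w_c$ is continuous outside $\cT$, hence measurable. \qed

\end{document}
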